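\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amsthm,amssymb,stmaryrd}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}
\title{The obstacle problem for stochastic nonlinear diffusion equations: a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
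\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Du and Liu on the existence, uniqueness and $L_1$-stability of entropy solutions to the obstacle problem for a degenerate diffusion equation with conservative noise. A single estimate, derived from It\^o's product rule and valid for measure-valued solutions, yields stability, comparison and the convergence of approximations. As a by-product, existence holds for every continuous obstacle, and uniqueness for those that are semiconvex in space.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the well-posedness theory of the obstacle problem
\begin{equation}\label{eq:main}
\partial_t u=\Delta\Phi(u)+f(t,x,u)+\nabla\cdot\sigma^k(x,u)\circ\dot W^k_t+\nu,\qquad u\ge\psi,\qquad u(0)=\xi,
\end{equation}
on the torus $\Td$. The nonlinearity $\Phi$ is of porous medium type, the $W^k$ are independent Wiener processes, and the unknown measure $\nu\ge0$ is the reaction of the obstacle $\psi$.

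Reflected stochastic PDEs go back to Haussmann and Pardoux \cite{HP}; see also \cite{NP,DMZ}, and \cite{RWZ,LT} for porous medium equations with special obstacles. The usual requirement $\int(u-\psi)\,\dd\nu=0$ has no clear meaning when $u$ is only integrable and $\nu$ is singular. Du and Liu \cite{DL} resolved this by writing $\eta'(\psi)\nu$ instead of $\eta'(u)\nu$ in the entropy inequality for $\eta(u)$. They proved existence for obstacles that are H\"older continuous in space, and $L_1$-stability and uniqueness for obstacles that are $C^2$ in space.

Their proof follows \cite{DGG,DG}. Time is doubled along with space, which produces an anticipating stochastic integral. It is controlled by a strong entropy condition in the spirit of \cite{FN}, the $(\star)$-property, which has to be verified for approximate solutions and carried through the limits. The proof also needs a lemma on initial traces, a second doubling argument for comparison, and an existence theory for the penalized equation adapted from \cite{DG}.

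Liu and Zhang have since developed kinetic versions of this formulation, for nonnegative solutions of Dean--Kawasaki equations \cite{LZ1} and for first-order conservation laws \cite{LZ2}. In \cite{LZ1} uniqueness holds even for continuous obstacles, but the noise has product form and truncations of $u$ lie in $H^1$, so the theorem of \cite{DL} is not covered. Both works avoid doubling time. Both still need an initial trace condition and remove viscosity and penalization by separate limits.

Our proof rests on three points.

First, in the variables $z=(x,r)$ the noise transports $\one_{\{r<u\}}$ along divergence-free vector fields. It\^o's product rule then compares any two solutions, starting from the initial data, and all the noise terms combine into one commutator. Neither the $(\star)$-property nor an initial trace lemma is needed.

Second, the same computation applies to Young measures, provided they record the pair $(u,\sqrt{\Phi'(u)}\nabla u)$ and not $u$ alone. This class of solutions is stable under weak limits, and comparing such a solution with itself shows that $u$ is a function. So no strong compactness is needed.

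Third, after adding a small $4$-Laplacian and truncating the gradient in the noise, the penalized equation becomes monotone in the sense of Krylov and Rozovskii \cite{KR}. All regularizations and the penalization are then removed in one limit.

Several of these tools are known. The kinetic formulation is due to Lions, Perthame and Tadmor \cite{LPT}, the use of products of mollified kinetic functions to Perthame \cite{P}, and the treatment of the parabolic dissipation to Chen and Perthame \cite{CP}. Stochastic versions, including one-sided time traces, are in \cite{DV,DHV}, and the kinetic form of the reaction is that of \cite{LZ1,LZ2}. The transport structure of conservative noise is used in \cite{FG,GS}, and Gess and Smith \cite{GS} exploit bounded variation in $r$ in commutator estimates. Our choice of two mollification scales follows \cite{DGG}, and the cancellation of the obstacle terms by symmetry is an idea of \cite{DL}. Deducing existence from the uniqueness of measure-valued solutions is DiPerna's method \cite{D}, used for stochastic equations in \cite{DV,BVW}. Regularization by a $p$-Laplacian is classical. What we add is the choice of the measure-valued class and of the monotone approximation, which reduce the whole theorem to one estimate. Beyond It\^o calculus, we quote only the Riesz representation theorem, the compactness theorem for Young measures, and the Krylov--Rozovskii theorem.

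Section \ref{sec:main} states the results. Section \ref{sec:stab} proves the $L_1$-estimate, Section \ref{sec:approx} constructs approximate solutions, and Section \ref{sec:exist} passes to the limit. The appendix contains the calculus identities behind the entropy inequality.

\section{Entropy formulation and main results}\label{sec:main}

Let $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$ be a complete filtered probability space carrying independent $\mathcal F_t$-Wiener processes $W^k$, $k\ge1$. We may take the filtration right-continuous, since this does not change the predictable subsets of $\Omega\times(0,T]$. Fix $T>0$, $m>1$, $K\ge1$ and $\kappa\in(0,1]$. Put $Q_T=[0,T)\times\Td$ and $\Omega_T=\Omega\times[0,T]$. The torus has volume one, repeated indices are summed, $\nabla$ and $\Delta$ act on $x$, and $\pr{g}(x,r)=\int_0^r g(x,s)\,\dd s$. For functions of $(x,r)$, subscripts denote partial derivatives. Set
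\[
\fa=\sqrt{\Phi'},\qquad \gamma^k=\sigma^{ik}_{x_i},\qquad a^{ij}=\tfrac12\sigma^{ik}_r\sigma^{jk}_r,\qquad b^i=\tfrac12\sigma^{ik}_r\gamma^k,
\]
so that the It\^o correction in \eqref{eq:main} is $\nabla\cdot(a\nabla u+b)$. We denote problem \eqref{eq:main} by $\Pi_\psi(\xi)$.

A \emph{test triple} $(\eta,\varphi,\varrho)$ consists of a convex $\eta\in C^2(\R)$ with $\eta''$ compactly supported, and nonnegative $\varphi\in C_c^\infty([0,T))$ and $\varrho\in C^\infty(\Td)$. The noise enters the entropy inequality through the following functions of $(x,r)$:
\begin{align*}
G^k&=\varrho\eta'\gamma^k-\varrho\pr{\gamma^k_r\eta'}-\varrho_{x_i}\pr{\sigma^{ik}_r\eta'},\\
D&=\varrho_{x_ix_j}\pr{a^{ij}\eta'}+\varrho_{x_i}\big(\pr{(a^{ij}_{x_j}+b^i_r)\eta'}-2\eta'b^i\big)
+\varrho\big(\pr{b^i_{rx_i}\eta'}-\eta'b^i_{x_i}+\tfrac12\eta''|\gamma|^2\big).
\end{align*}
A \emph{Young measure} is a predictable family $\mu=(\mu_{t,x})$ of probability measures in the variables $(r,p)\in\R\times\R^d$. We write $\mu_t=\mu_{t,x}(\dd r,\dd p)\,\dd x$, and $\mu_t(\Gamma)$ for the integral of $\Gamma(x,r,p)$ against $\mu_t$. Define
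\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda(\mu,\nu)={}&\varphi(0)\int_{\Td}\varrho\eta(\xi)\,\dd x+\int_{Q_T}\varphi\varrho\eta'(\psi)\,\dd\nu+\int_0^T\varphi\,\mu_t(G^k)\,\dd W^k_t\\
&+\int_0^T\Big[\varphi'\mu_t(\varrho\eta)+\varphi\,\mu_t\big(\pr{\Phi'\eta'}\Delta\varrho+D+\varrho\eta'f-\varrho\eta''|p|^2\big)\Big]\dd t.
\end{aligned}
\end{equation}
In this notation, Definition 2.1 of \cite{DL} reads as follows.

\begin{defn}\label{def:entropy}
A pair $(u,\nu)$ is an \emph{entropy solution} of $\Pi_\psi(\xi)$ if
\begin{itemize}
\item[(i)] $u\in L_{m+1}(\Omega_T\times\Td)$ is predictable, $u\ge\psi$ a.e., and $\pr{\fa}(u)\in L_2(\Omega_T;H^1(\Td))$;
\item[(ii)] $\nu$ is a nonnegative predictable Radon measure on $Q_T$ with $\E\nu(Q_T)<\infty$;
\item[(iii)] for every test triple, $\Lambda(\mu,\nu)\ge0$ a.s., where $\mu$ is the Dirac mass at $(u,\nabla\pr{\fa}(u))$.
\end{itemize}
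\end{defn}

Predictability of $\nu$ means that $t\mapsto\int_{[0,t)\times\Td}\varrho\,\dd\nu$ is predictable for each $\varrho\in C(\Td)$. By Remark \ref{rem:atoms}, one may equally use $[0,t]$.

The next two assumptions are in force throughout.

\begin{assumption}\label{as:Phi}
$\Phi\in C^1(\R)$ is strictly increasing, $\fa$ is differentiable on $\R\setminus\{0\}$, $\fa(0)\le K$, and $|\fa'(r)|\le K|r|^{(m-3)/2}$ for $r\neq0$.
\end{assumption}

\begin{assumption}\label{as:data}
The function $f$ is continuous, and
\[
\sum_k\|\sigma^k\|^2_{C^3(\Td\times\R;\R^d)}\le K,\qquad \sup_{t,r}\|f(t,\cdot,r)\|_{C^\kappa(\Td)}+\|f_r\|_{L_\infty}\le K.
\]
Obstacles belong to $C(\bar Q_T)$. The initial value in $\Pi_\psi(\xi)$ satisfies $\xi\in L_{m+1}(\Omega,\mathcal F_0;L_{m+1}(\Td))$ and $\xi\ge\psi(0,\cdot)$.
\end{assumption}

We call $\psi$ \emph{semiconvex} if there is a constant $C_\psi$ such that, for all $t,x,h$,
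\begin{equation}\label{eq:semi}
\psi(t,x+h)+\psi(t,x-h)-2\psi(t,x)\ge-C_\psi|h|^2.
\end{equation}
This holds whenever $\sup_t\|\psi(t,\cdot)\|_{C^2(\Td)}<\infty$.

\begin{thm}[existence]\label{thm:exist}
The problem $\Pi_\psi(\xi)$ has an entropy solution.
\end{thm}

\begin{thm}[$L_1$-stability and uniqueness]\label{thm:unique}
Suppose that $\psi$ is semiconvex. Any entropy solutions $(u,\nu)$ of $\Pi_\psi(\xi)$ and $(\tilde u,\tilde\nu)$ of $\Pi_\psi(\tilde\xi)$ satisfy
\[
\esssup_{t\in[0,T]}\E\|u(t)-\tilde u(t)\|_{L_1(\Td)}\le C\,\E\|\xi-\tilde\xi\|_{L_1(\Td)},\qquad C=C(K,d,T).
\]
If $\xi=\tilde\xi$, then $u=\tilde u$ a.e.\ and $\nu=\tilde\nu$ a.s.
\end{thm}

Theorem \ref{thm:exist} is proved in Section \ref{sec:exist}. Theorem \ref{thm:unique} follows directly from the next section.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By Lemma \ref{lem:dirac}, the estimate is a special case of Proposition \ref{prop:L1}(b). Both $\eta(r)=r$ and $\eta(r)=-r$ are admissible, so $\Lambda=0$ for $\eta(r)=r$. This identity expresses $\int\varphi\varrho\,\dd\nu$ through $u$ and $\xi$, and countably many such integrals determine $\nu$.
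\end{proof}

\begin{rem}
These statements contain Theorems 2.4 and 2.5 of \cite{DL}, where we read the $C^3$-norm of $\sigma^k$ as taken over its domain $\Td\times\R$. We ask less of $\psi$, and we do not use the oddness of $\Phi$ or the lower bounds on $\fa$ and $\pr{\fa}$ assumed there. The choice $\sigma=0$, $\Phi(r)=|r|^{m-1}r$ gives the deterministic porous medium equation.
\end{rem}

\section{$L_1$-stability and comparison}\label{sec:stab}

In this section $C$ depends only on $K$, $d$ and $T$. Constants $C_*$ may also depend on the other data and on the solutions.

\begin{defn}\label{def:mv}
A \emph{measure-valued solution} of $\Pi_\psi(\xi)$ is a pair $(\mu,\nu)$, with $\mu$ a Young measure and $\nu$ as in Definition \ref{def:entropy}(ii), such that
\begin{itemize}
\item[(i)] $\E\int_0^T\mu_t(|r|^{m+1}+|p|^2)\,\dd t<\infty$, and $\mu_{t,x}\{r<\psi(t,x)\}=0$ a.e.;
\item[(ii)] for all $h\in C_c(\R)$ and $\varrho\in C^\infty(\Td)$,
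\begin{equation}\label{eq:chain}
\mu_t\big(\pr{\fa h}\nabla\varrho+\varrho hp\big)=0\quad\text{a.e.\ on }\Omega_T;
\end{equation}
\item[(iii)] $\Lambda(\mu,\nu)\ge0$ a.s.\ for every test triple.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:dirac}
If $(u,\nu)$ is an entropy solution and $\mu$ is the Dirac mass at $(u,\nabla\pr{\fa}(u))$, then $(\mu,\nu)$ is a measure-valued solution. Conversely, if $(\mu,\nu)$ is a measure-valued solution whose $r$-marginal is $\delta_{u(t,x)}$, then $(u,\nu)$ is an entropy solution and $\nabla\pr{\fa}(u)=\int p\,\dd\mu_{t,x}$.
\end{lem}

\begin{proof}
Since $\pr{\fa}$ is strictly increasing, $\pr{\fa h}=H\circ\pr{\fa}$, where $H'=h\circ\pr{\fa}^{-1}$ (extended by zero) is continuous and compactly supported. The Sobolev chain rule gives \eqref{eq:chain}. Conversely, letting $h\uparrow1$ in \eqref{eq:chain} gives the formula for $\nabla\pr{\fa}(u)$, because $|\pr{\fa}(r)|^2\le C_*(1+|r|^{m+1})$. The rest follows from $|\int p\,\dd\mu_{t,x}|^2\le\int|p|^2\,\dd\mu_{t,x}$.
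\end{proof}

We now rewrite the entropy inequality as an equation for
\[
\chi_t(z)=\mu_{t,x}\big((r,\infty)\times\R^d\big),\qquad z=(x,r)\in\Td\times\R.
\]
Let $\langle\cdot,\cdot\rangle$ be the pairing given by integration in $z$, and put
\[
V_k=(\sigma^k_r,-\gamma^k),\qquad L_k=V_k\cdot\nabla_z.
\]
The fields $V_k$ are divergence-free, and $\sum_k\|V_k\|_{C^2}^2\le C$.

\begin{lem}\label{lem:kinetic}
Let $(\mu,\nu)$ be a measure-valued solution and set $\chi_{0-}=\one_{\{r<\xi\}}$. After a change on a null subset of $\Omega_T$, the process $\chi$ is adapted and weak-$*$ c\`adl\`ag in $L_\infty(\Td\times\R)$. Almost surely, for all $t<T$,
\begin{equation}\label{eq:order}
\chi_t\text{ and }\chi_{t-}\text{ are nonincreasing in $r$ and lie between }\one_{\{r<\psi(t,x)\}}\text{ and }1.
\end{equation}
Moreover, there is a random measure $q\ge0$ on $Q_T\times\R$ with $\E q(Q_T\times\R)<\infty$ such that, for each $\theta=\varrho(x)h(r)\in C_c^\infty(\Td\times\R)$, almost surely for all $t<T$,
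\begin{equation}\label{eq:kinetic}
\begin{aligned}
\langle\chi_t-\chi_{0-},\theta\rangle={}&\int_0^t\Big[\langle\chi_s,\Phi'\Delta\theta+\tfrac12L_kL_k\theta\rangle+\mu_s(f\theta-|p|^2\theta_r)\Big]\dd s-\int_0^t\langle\chi_s,L_k\theta\rangle\,\dd W^k_s\\
&+\int_{[0,t]\times\Td}\theta(x,\psi(s,x))\,\dd\nu-\int_{[0,t]\times\Td\times\R}\theta_r\,\dd q.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The expression $\Lambda$ is linear in each of $\eta,\varphi,\varrho$. It vanishes for affine $\eta$, since then $\pm\eta$ are both admissible. It therefore defines a positive trilinear map of $(\eta'',\varphi,\varrho)$ into $L_1(\Omega)$. By positivity, $|\Lambda|$ is at most $\|\eta''\|_\infty\|\varphi\|_\infty\|\varrho\|_\infty$ times the value of $\Lambda$ at cutoff functions equal to one on the three supports. Restrict to countable dense families, discard one null set, and extend by continuity. For each remaining $\omega$ this gives a positive trilinear form on $C_c(\R)\times C_c([0,T))\times C(\Td)$. By the Riesz theorem for product spaces \cite[Chapter 2]{BCR}, such a form is given by a nonnegative Radon measure. Thus
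\begin{equation}\label{eq:q}
\Lambda=\int\varphi\varrho\eta''\,\dd q\quad\text{a.s.},
\end{equation}
with no sign condition on $\eta''$, $\varphi$ or $\varrho$.

Take $\varrho=1$, a nonincreasing $\varphi$ with values in $[0,1]$, and $\eta$ with $\eta(0)=\eta'(0)=0$ and $0\le\eta''\le1$. Then $\varphi'\eta\le0$ and $|D|+|\eta'f|\le C(1+r^2)$, so $\E\Lambda\le C_*$. Letting $\varphi\eta''\uparrow1$ gives $\E q(Q_T\times\R)<\infty$.

Given $\theta=\varrho h$, take $\eta(r)=\int_{-\infty}^rh$ and a number $r_0$ below the support of $h$. Let $\Gamma$ be any of $\varrho\eta$, $\pr{\Phi'\eta'}\Delta\varrho$, $G^k$ and $D$. Then
\[
\mu_t(\Gamma)=\int_{\Td}\Gamma(x,r_0)\,\dd x+\langle\chi_t,\Gamma_r\rangle=\langle\chi_t,\Gamma_r\rangle.
\]
For $G^k$ and $D$ the integral vanishes by Lemma \ref{lem:calc} with $v\equiv r_0$. That lemma also gives $G^k_r=-L_k\theta$ and $D_r=\frac12L_kL_k\theta$. Since $\varphi$ is arbitrary, \eqref{eq:q} says that almost surely \eqref{eq:kinetic} holds for a.e.\ $t$.

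The right-hand side of \eqref{eq:kinetic} is c\`adl\`ag and $0\le\chi\le1$. Using countably many $\theta$ with dense span in $L_1$, we see that almost surely $\chi$ has one-sided weak-$*$ limits at every $t$, along a set of times of full measure. Replace $\chi$ by its right limit, which is adapted. Then \eqref{eq:kinetic} holds for all $t$. Property \eqref{eq:order} passes to one-sided limits because $\psi$ is continuous, and it holds for $\chi_{0-}$ because $\xi\ge\psi(0,\cdot)$.
\end{proof}

\begin{rem}\label{rem:atoms}
Almost surely, $\nu$ charges no slice $\{t\}\times\Td$. Indeed, the identity between the jumps of the two sides of \eqref{eq:kinetic} extends by density to all $\theta\in C^1_c$ simultaneously. Given $\lambda>0$, choose $0\le\theta\le1$ with $\theta_r\le\lambda$, equal to $1$ on the graph of $\psi(t,\cdot)$ and to $0$ above that of $\psi(t,\cdot)+\lambda$. By \eqref{eq:order}, $\nu(\{t\}\times\Td)\le\lambda+\lambda q(Q_T\times\R)$.
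\end{rem}

For two Young measures put
\[
\mathcal D_t(\mu,\tilde\mu)=\E\langle\chi_t,1-\tilde\chi_t\rangle=\E\int_{\Td}\iint(r-\tilde r)^+\,\dd\mu_{t,x}\,\dd\tilde\mu_{t,x}\,\dd x.
\]

\begin{prop}\label{prop:L1}
Let $(\mu,\nu)$ and $(\tilde\mu,\tilde\nu)$ be measure-valued solutions of $\Pi_\psi(\xi)$ and $\Pi_{\tilde\psi}(\tilde\xi)$. For a.e.\ $t$:
\begin{itemize}
\item[(a)] if $\psi<\tilde\psi$ on $\bar Q_T$, then $\mathcal D_t(\mu,\tilde\mu)\le C\,\E\|(\xi-\tilde\xi)^+\|_{L_1}$;
\item[(b)] if $\psi=\tilde\psi$ is semiconvex, then $\mathcal D_t(\mu,\tilde\mu)+\mathcal D_t(\tilde\mu,\mu)\le C\,\E\|\xi-\tilde\xi\|_{L_1}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\beta=1\wedge\frac{m-1}2$. For small $\delta>0$ define $\eps$ by $\eps^2=\delta^{1+\beta/2}$, so that
\[
\delta\le\eps,\qquad \eps^2\delta^{-1}=\delta^{1+\beta}\eps^{-2}=\delta^{\beta/2}.
\]
Fix an even smooth probability density $j_0$ supported in $[-\frac12,\frac12]$, and put
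\[
j(x,r)=\delta^{-1}j_0(r/\delta)\prod_{i=1}^d\eps^{-1}j_0(x_i/\eps),\qquad J=j*j=:\varrho_\eps(x)\rho_\delta(r),\qquad R(r)=\int_{-\infty}^r\rho_\delta,
\]
where $\varrho_\eps$ and $\rho_\delta$ are even probability densities. Let $\bar J$ be the uniform probability density on $[-\eps,\eps]^d\times[-\delta,\delta]$. Then
\begin{equation}\label{eq:J}
|\partial_x^\alpha\partial_r^lJ|\le C\eps^{-|\alpha|}\delta^{-l}\bar J,\qquad|\alpha|+l\le2.
\end{equation}
Write $\tilde z=(y,\tilde r)$ and $g_t=\chi_t(z)(1-\tilde\chi_t(\tilde z))$. In double integrals the kernels are evaluated at $z-\tilde z$, and the measure is $\dd z\,\dd\tilde z$ unless another is shown.

Suppose that $F\ge0$ satisfies $\int_{-N}^NF(r,h)\,\dd r\le\lambda N^m$ for all $N\ge1$ and $|h|\le\delta$. Then
\begin{equation}\label{eq:tail}
\E\int_0^T\!\!\iint g_t\,F(r,r-\tilde r)\,\bar J\,\dd t\le C_*\lambda.
\end{equation}
Indeed, $g_t$ is the average of $\one_{\{r<v,\ \tilde r\ge\tilde v\}}$ when $v$ and $\tilde v$ are drawn independently from the $r$-marginals of $\mu_{t,x}$ and $\tilde\mu_{t,y}$. On the support of $\bar J$ this indicator vanishes unless $|r|\le1+|v|+|\tilde v|$. So \eqref{eq:tail} follows from the moment bound in Definition \ref{def:mv}(i).

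\medskip\noindent\emph{Step 1: the product rule.}
For $w\in\Td\times\R$ let $j^w=j(\cdot-w)$, $X_t=\langle\chi_t,j^w\rangle$ and $Y_t=\langle1-\tilde\chi_t,j^w\rangle$. By \eqref{eq:kinetic}, each of $X$ and $Y$ is the sum of a continuous square-integrable martingale and a process of finite variation, and both take values in $[0,1]$. The functions $\Phi'\Delta j^w$, $L_kj^w$ and $L_kL_kj^w$ have zero integral, so $-\tilde\chi$ may be replaced by $1-\tilde\chi$ in the corresponding terms of $\dd Y$. It\^o's product rule gives
\[
\dd(X_sY_s)=Y_{s-}\,\dd X_s+X_s\,\dd Y_s+\langle\chi_s,L_kj^w\rangle\langle1-\tilde\chi_s,L_kj^w\rangle\,\dd s.
\]
Using $X_s$ rather than $X_{s-}$ against the finite-variation part of $Y$ accounts for common jumps, including any at $s=0$.

Take expectations, then integrate in $w$ using $\int j^w(z)j^w(\tilde z)\,\dd w=J(z-\tilde z)$. Fubini's theorem applies by \eqref{eq:tail} with $F=(1+|r|)^{m-1}$, and because $\nu$, $q$, $(1+|p|^2)\mu_s\,\dd s$ and their counterparts have finite expected mass. Set
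\[
\theta^s=J*(1-\tilde\chi_{s-}),\qquad\tilde\theta^s=J*\chi_s.
\]
The measures $q$ and $\tilde q$ contribute $-\int\theta^s_r\,\dd q+\int\tilde\theta^s_r\,\dd\tilde q$, which is nonpositive by \eqref{eq:order}. For a.e.\ $s$,
\[
\theta^s(z)=\int\varrho_\eps(x-y)R(r-\tilde r)\,\dd\tilde\mu_s,\qquad
\tilde\theta^s(\tilde z)=\int\varrho_\eps(x-y)R(r-\tilde r)\,\dd\mu_s.
\]
Hence, for all $t<T$,
\begin{equation}\label{eq:doubling}
\E\iint g_tJ\le\E\iint g_{0-}J+\E\int_0^t(I_1+I_2+I_3)\,\dd s+\E I_4,
\end{equation}
where, with $\tilde L_k$ acting on $\tilde z$,
\begin{align*}
I_1&=\iint g_s\big(\fa(r)^2+\fa(\tilde r)^2\big)\Delta J-\iint(|p|^2+|\tilde p|^2)J\,\dd\mu_s\dd\tilde\mu_s,\\
I_2&=\frac12\sum_k\iint g_s\,(L_k+\tilde L_k)^2J,\\
I_3&=\iint\varrho_\eps(x-y)R(r-\tilde r)\big(f(s,z)-f(s,\tilde z)\big)\,\dd\mu_s\dd\tilde\mu_s,\\
I_4&=\int_{[0,t]\times\Td}\theta^s(x,\psi(s,x))\,\dd\nu-\int_{[0,t]\times\Td}\tilde\theta^s(x,\tilde\psi(s,x))\,\dd\tilde\nu.
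\end{align*}

\medskip\noindent\emph{Step 2: the diffusion.}
By \eqref{eq:chain},
\[
\langle\chi_s,\fa\nabla j^w\rangle=-\mu_s(pj^w),\qquad\langle1-\tilde\chi_s,\fa\nabla j^w\rangle=\tilde\mu_s(\tilde pj^w).
\]
Taking the scalar product and integrating in $w$ gives $\iint g_s\fa(r)\fa(\tilde r)\Delta J=\iint p\cdot\tilde p\,J\,\dd\mu_s\dd\tilde\mu_s$. Therefore
\[
I_1=\iint g_s\big(\fa(r)-\fa(\tilde r)\big)^2\Delta J-\iint|p-\tilde p|^2J\,\dd\mu_s\dd\tilde\mu_s.
\]
For $N\ge1$ and $|h|\le\delta$, the bound on $\fa'$ yields
\[
\sup_{|r|\le N}|\fa(r)-\fa(r-h)|\le C_*\delta^\beta N^{\frac{m-1}2},\qquad
\int_{-N}^N|\fa(r)-\fa(r-h)|\,\dd r\le C_*\delta N^{\frac{m-1}2}.
\]
So \eqref{eq:tail} applies to $F=(\fa(r)-\fa(r-h))^2$ with $\lambda=C_*\delta^{1+\beta}$. Together with \eqref{eq:J}, this gives
\[
\E\int_0^tI_1\,\dd s\le C_*\delta^{1+\beta}\eps^{-2}=C_*\delta^{\beta/2}.
\]

\medskip\noindent\emph{Step 3: the noise.}
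With $U_k=(V_k\cdot\nabla_z)V_k$ we have
\[
(L_k+\tilde L_k)^2J=\big(V_k(z)-V_k(\tilde z)\big)^{\otimes2}:\nabla_z^2J+\big(U_k(z)-U_k(\tilde z)\big)\cdot\nabla_zJ
\]
for each $k$. On the support of $J$ we have $|z-\tilde z|\le C\eps$. The sum over $k$ therefore consists of finitely many terms $c(z,\tilde z)\,\partial_x^\alpha\partial_r^lJ$ with $1\le|\alpha|+l\le2$, where $|\partial_r^ic|\le C\eps^{|\alpha|+l-i}$ on that support for $0\le i\le l$. By Leibniz's rule,
\[
c\,\partial_x^\alpha\partial_r^lJ=(-1)^l(\partial_r^lc)\,\partial_x^\alpha J+\partial_rH,\qquad
H=\sum_{0\le i<l}(-1)^i(\partial_r^ic)\,\partial_x^\alpha\partial_r^{l-1-i}J.
\]
By \eqref{eq:J}, the first term on the right is bounded by $C\bar J$, and $|H|\le C(\eps+\eps^2\delta^{-1})\bar J\le C\delta^{\beta/2}\bar J$. Since $\int\chi_s\,\partial_rH\,\dd z=\mu_s(H)$ for each $\tilde z$, and $\mu_s$ has mass one,
\[
I_2\le C\iint g_s\bar J+C\delta^{\beta/2}.
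\]

\medskip\noindent\emph{Step 4: the source and the obstacle.}
We have $0\le R\le1$, and $R=0$ on $(-\infty,-\delta]$. Also $(\cdot)^+\le\rho_\delta*(\cdot)^+$ by Jensen's inequality. Hence
\[
I_3\le C(\eps^\kappa+\delta)+C\iint\varrho_\eps(x-y)(r-\tilde r)^+\,\dd\mu_s\dd\tilde\mu_s\le C(\eps^\kappa+\delta)+C\iint g_sJ.
\]
For $I_4$, property \eqref{eq:order} gives, for every $(s,x)$,
\begin{align*}
\theta^s(x,\psi(s,x))&\le1-\int\varrho_\eps(h)R\big(\tilde\psi(s,x+h)-\psi(s,x)\big)\,\dd h,\\
\tilde\theta^s(x,\tilde\psi(s,x))&\ge\int\varrho_\eps(h)R\big(\psi(s,x+h)-\tilde\psi(s,x)\big)\,\dd h.
\end{align*}
In case (a), uniform continuity makes the first integral equal to $1$ for all $(s,x)$ once $\delta$ is small. Then $I_4\le0$.

In case (b) the two integrals coincide. The function $R$ is nondecreasing and $C\delta^{-1}$-Lipschitz, and $R(r)+R(-r)=1$. Hence $R(r_1)+R(r_2)\ge1-C\delta^{-1}(r_1+r_2)^-$. Pairing $h$ with $-h$ and using \eqref{eq:semi}, we find that the integral is at least $\frac12-C_*\eps^2\delta^{-1}$. Thus
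\[
\E I_4\le\ell(t)+C_*\delta^{\beta/2},\qquad \ell(t)=\tfrac12\E(\nu-\tilde\nu)([0,t]\times\Td).
\]
We put $\ell=0$ in case (a).

\medskip\noindent\emph{Step 5: conclusion.}
The function $\tilde\chi-\one_{\{r<0\}}$ is integrable, and translations are continuous in $L_1$. Hence, as $\delta\to0$, both $\E\iint g_tJ$ and $\E\iint g_t\bar J$ tend to $\mathcal D_t(\mu,\tilde\mu)$, for a.e.\ $t$ and in $L_1(0,T)$. The initial term converges for the same reason. So \eqref{eq:doubling} becomes
\[
\mathcal D_t(\mu,\tilde\mu)\le\E\|(\xi-\tilde\xi)^+\|_{L_1}+C\int_0^t\mathcal D_s(\mu,\tilde\mu)\,\dd s+\ell(t)\quad\text{for a.e.\ }t.
\]
Gr\"onwall's lemma gives (a). For (b), exchanging the two solutions changes the sign of $\ell$. Add the two inequalities and apply Gr\"onwall's lemma.
\end{proof}

\section{Approximation and penalization}\label{sec:approx}

\begin{defn}\label{def:approx}
An \emph{approximating sequence} for $\Pi_\psi(\xi)$, with bound $C_0$, consists of predictable fields $(u_n,p_n)$ and predictable measures $\nu_n\ge0$ such that
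\begin{equation}\label{eq:bound}
\E\int_{Q_T}\big(|u_n|^{m+1}+|p_n|^2\big)\,\dd x\dd t+\E\big[\nu_n(Q_T)^{4/3}\big]\le C_0
\end{equation}
and, with $\mu^n=\delta_{(u_n,p_n)}$,
\begin{itemize}
\item[(i)] $(\psi-u_n)^+\to0$ in $L_1(\Omega\times Q_T)$;
\item[(ii)] for all $h$ and $\varrho$, the left-hand side of \eqref{eq:chain} for $\mu^n$ tends to $0$ in $L_1(\Omega_T)$;
\item[(iii)] for every test triple, the negative part of $\Lambda(\mu^n,\nu_n)$ tends to $0$ in $L_1(\Omega)$.
\end{itemize}
\end{defn}

We use the following case of the Krylov--Rozovskii theorem \cite{KR}; see \cite[Theorem 4.2.4]{LR}. Let $\mathbb V=W^{1,4}(\Td)$ and $\mathbb H=L_2(\Td)$. Let $A:[0,T]\times\mathbb V\to\mathbb V^*$ and $B:\mathbb V\to\ell_2(\mathbb H)$ be continuous. Suppose that for some $c,C>0$, uniformly in $t$,
\begin{gather}
2\langle A(v)-A(\tilde v),v-\tilde v\rangle_{\mathbb V^*,\mathbb V}+\|B(v)-B(\tilde v)\|^2\le C\|v-\tilde v\|_{\mathbb H}^2,\label{eq:mono}\\
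2\langle A(v),v\rangle_{\mathbb V^*,\mathbb V}+\|B(v)\|^2\le C-c\|v\|_{\mathbb V}^4,\qquad\|A(v)\|_{\mathbb V^*}\le C(1+\|v\|_{\mathbb V}^3).\label{eq:coer}
\end{gather}
Then for each $\xi\in L_2(\Omega,\mathcal F_0;\mathbb H)$ the equation $\dd u=A(u)\,\dd t+B^k(u)\,\dd W^k$, $u(0)=\xi$, has an adapted solution in $L_4(\Omega_T;\mathbb V)$ with continuous paths in $\mathbb H$.

\begin{prop}\label{prop:approx}
Let $\psi\le M$. Then $\Pi_\psi(\xi)$ has an approximating sequence whose bound depends only on $K,m,d,T,M$ and $\E\|\xi\|_{L_{m+1}}^{m+1}$.
\end{prop}

\begin{proof}
Here $C$ depends only on the listed quantities, and $C_n$ may also depend on $n$. Choose bounded Lipschitz functions $0\le\fa_n\le\fa$ converging to $\fa$ locally uniformly. Let $\pi_n$ be the projection of $\R^d$ onto the closed ball of radius $n$ about the origin. Put
\begin{align*}
F_n(x,r,\zeta)&=n^{-1}(1+|\zeta|^2)\zeta+\fa_n(r)^2\zeta+a(x,r)\zeta+b(x,r),\\
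B^k_n(x,r,\zeta)&=\sigma^k_r(x,r)\cdot\pi_n\zeta+\gamma^k(x,r).
\end{align*}
With $\nu_n=n(\psi-u_n)^+$ and $u_n(0)=\xi$, consider
\begin{equation}\label{eq:approx}
\begin{aligned}
\dd u_n={}&\big[\nabla\cdot F_n(x,u_n,\nabla u_n)+f(t,x,u_n)+\nu_n-n^{-1}(u_n-M)^3\big]\dd t\\
&+B^k_n(x,u_n,\nabla u_n)\,\dd W^k_t.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 1: solvability for large $n$.}
Write $F_n,B_n$ for the values at $(x,r,\zeta)$ and $\tilde F_n,\tilde B_n$ for those at $(x,\tilde r,\tilde\zeta)$. Put $e=\zeta-\tilde\zeta$, $w=|r-\tilde r|$ and $S=1+|\zeta|^2+|\tilde\zeta|^2$. Since $2(|\zeta|^2\zeta-|\tilde\zeta|^2\tilde\zeta)\cdot e\ge(|\zeta|^2+|\tilde\zeta|^2)|e|^2$,
\[
2(F_n-\tilde F_n)\cdot e\ge\sum_k(\sigma^k_r(x,r)\cdot e)^2+n^{-1}S|e|^2-C_nw\sqrt S\,|e|.
\]
The vector $\pi_n\zeta-\pi_n\tilde\zeta$ has length at most $|e|$, and it equals $e$ unless $S>n^2$. Hence
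\[
|B_n-\tilde B_n|^2\le\sum_k(\sigma^k_r(x,r)\cdot e)^2+Cn^{-2}S|e|^2+C_n(w|e|+w^2).
\]
For $n\ge2C$, Young's inequality gives $|B_n-\tilde B_n|^2-2(F_n-\tilde F_n)\cdot e\le C_nw^2$. The function $f$ is Lipschitz in $r$, and the other zero-order terms are nonincreasing in $r$. This proves \eqref{eq:mono}.

In the first inequality of \eqref{eq:coer}, the term $-2n^{-1}\int(|\nabla v|^4+(v-M)^3v)\,\dd x$ dominates the others, which grow at most quadratically. The second inequality holds because all coefficients grow at most cubically. So \eqref{eq:approx} has a solution $u_n$. Set $p_n=\fa_n(u_n)\nabla u_n$.

\medskip\noindent\emph{Step 2: the entropy inequality.}
Let $\eta\in C^2$ be convex with bounded $\eta''$, and let $\varrho\ge0$ be smooth. With all coefficients evaluated at $u_n$,
\begin{align*}
\dd\!\int\varrho\eta\,\dd x={}&\int\Big[-F_n\cdot\nabla\big(\varrho\eta'(u_n)\big)+\tfrac12\varrho\eta''|B_n|^2+\varrho\eta'\big(f+\nu_n-n^{-1}(u_n-M)^3\big)\Big]\dd x\,\dd t\\
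&+\int\varrho\eta'B^k_n\,\dd x\,\dd W^k_t.
\end{align*}
To see this, mollify \eqref{eq:approx} in $x$ and apply the scalar It\^o formula. The mollification can be removed because $u_n,\nabla u_n\in L_4$, $F_n\in L_{4/3}$, and $B_n$ is bounded.

The truncation error $e^k_n=B^k_n-\nabla\cdot(\sigma^k(x,u_n))$ vanishes unless $|\nabla u_n|>n$, and $|B_n|\le Cn$. Therefore
\begin{equation}\label{eq:trunc}
|e_n|^2\le Cn^{-2}|\nabla u_n|^4,\qquad|B_n|^2\le\sum_k|\nabla\cdot(\sigma^k(x,u_n))|^2+Cn^{-2}|\nabla u_n|^4.
\end{equation}
For large $n$ the last term is absorbed by the viscosity, and Lemma \ref{lem:calc} gives
\begin{equation}\label{eq:entropy-n}
\begin{aligned}
\dd\!\int\varrho\eta\,\dd x\le{}&\int\Big[\pr{\fa_n^2\eta'}\Delta\varrho+D+\varrho\eta'(f+\nu_n)-\varrho\eta''\Big(|p_n|^2+\frac{|\nabla u_n|^4}{2n}\Big)\Big]\dd x\,\dd t\\
&-\frac1n\int\eta'\big[(1+|\nabla u_n|^2)\nabla u_n\cdot\nabla\varrho+\varrho(u_n-M)^3\big]\dd x\,\dd t\\
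&+\int\big(G^k+\varrho\eta'e^k_n\big)\,\dd x\,\dd W^k_t.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 3: uniform bounds.}
Take $\varrho=1$, and define $\eta$ by $\eta(M)=\eta'(M)=0$ and $\eta''(r)=1+(|r-M|\wedge N)^{m-1}$. Uniformly in $N\ge1$ we have $|\eta'|+\eta''\le C(1+\eta)$ and $\big|\int_0^r|\eta'|\big|\le\eta(0)+\eta(r)$. So $|D|+|\eta'f|\le C(1+\eta)$. Moreover $\eta'(u_n)\nu_n\le0$ because $\psi\le M$, and $\eta'(r)(r-M)^3\ge(r-M)^4$. The stochastic integral is a martingale since $B_n$ is bounded. Take expectations, apply Gr\"onwall's lemma and let $N\to\infty$:
\begin{equation}\label{eq:energy}
\sup_{t\le T}\E\|u_n(t)\|_{L_{m+1}}^{m+1}+\E\int_{Q_T}\Big(|p_n|^2+\frac{|\nabla u_n|^4+|u_n-M|^4}n\Big)\dd x\dd t\le C.
\end{equation}
Integrating \eqref{eq:approx} over $Q_T$ gives
\[
\nu_n(Q_T)=\int(u_n(T)-\xi)\,\dd x+\int_{Q_T}\big(n^{-1}(u_n-M)^3-f\big)\,\dd x\dd t-\int_0^T\!\!\int e^k_n\,\dd x\,\dd W^k_t.
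\]
By \eqref{eq:trunc} and \eqref{eq:energy}, each term on the right is bounded in $L_{4/3}(\Omega)$. This proves \eqref{eq:bound}.

\medskip\noindent\emph{Step 4: the errors vanish.}
Condition (i) of Definition \ref{def:approx} holds because $(\psi-u_n)^+=\nu_n/n$. Identity \eqref{eq:chain} holds exactly with $\fa_n$ in place of $\fa$, and $\pr{\fa_nh}\to\pr{\fa h}$ uniformly. This gives (ii).

For (iii), fix a test triple, so that $\eta'$ is bounded. Integrate \eqref{eq:entropy-n} against $\varphi$ and use $\eta'(u_n)\nu_n\le\eta'(\psi)\nu_n$. Up to a factor independent of $n$, the expectation of $\Lambda(\mu^n,\nu_n)^-$ is at most
\[
\E\int_{Q_T}\big|\pr{\fa^2-\fa_n^2}(u_n)\big|+\frac1n\E\int_{Q_T}\big(1+|\nabla u_n|^3+|u_n-M|^3\big)+\Big(\E\int_{Q_T}|e_n|^2\Big)^{1/2}.
\]
The last two terms are $O(n^{-1/4})$ by \eqref{eq:trunc} and \eqref{eq:energy}. The function $\pr{\fa^2-\fa_n^2}$ tends to zero locally uniformly and is bounded by $C(1+|r|^m)$, while $u_n$ is bounded in $L_{m+1}$. So the first term tends to zero as well.
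\end{proof}

\section{Existence}\label{sec:exist}

We recall the compactness theorem for Young measures; see \cite{B}. Let $(v_n)$ be bounded in $L_1(E;\R^{d+1})$, where $E$ is a finite measure space. Then there are a subsequence and a measurable family $(\mu_e)_{e\in E}$ of probability measures on $\R^{d+1}$ with the following property. For every Carath\'eodory function $\Gamma$ such that $\Gamma(\cdot,v_n)$ is uniformly integrable, $\Gamma(\cdot,v_n)$ converges weakly in $L_1(E)$ to $e\mapsto\int\Gamma(e,\cdot)\,\dd\mu_e$. We say that the subsequence \emph{generates} $\mu$.

\begin{lem}\label{lem:limit}
For any approximating sequence for $\Pi_\psi(\xi)$ with bound $C_0$, there is a measure-valued solution $(\mu,\nu)$ such that a subsequence of $(u_n,p_n)$ generates $\mu$, and
\[
\E\int_0^T\mu_t(|r|^{m+1}+|p|^2)\,\dd t+\E\big[\nu(Q_T)^{4/3}\big]\le C_0.
\]
\end{lem}

\begin{proof}
Apply the theorem on $E=\Omega_T\times\Td$, with the predictable $\sigma$-field on $\Omega_T$, to obtain $\mu$.

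Let $\mathcal H=H^{d+1}((0,T)\times\Td)$, which embeds densely in $C(\bar Q_T)$. By \eqref{eq:bound}, a further subsequence of $\nu_n$ converges weakly in the reflexive space $L_{4/3}(\Omega;\mathcal H^*)$. The limit is a.s.\ a positive functional, hence a finite measure $\nu$ on $\bar Q_T$. By density and \eqref{eq:bound}, $\int\phi\,\dd\nu_n\to\int\phi\,\dd\nu$ weakly in $L_{4/3}(\Omega)$ for every $\phi\in C(\bar Q_T)$. In particular, $\int\phi\,\dd\nu$ is $\mathcal F_t$-measurable when $\phi$ is supported in $[0,t)\times\Td$. So the restriction of $\nu$ to $Q_T$ is predictable.

The stated bound follows by lower semicontinuity. Conditions (i) and (ii) of Definition \ref{def:approx} give the constraint and \eqref{eq:chain}, since the integrands involved are uniformly integrable.

Fix a test triple, and let $\Lambda_N\ge\Lambda$ be obtained from \eqref{eq:Lambda} by replacing $|p|^2$ with $|p|^2\wedge N$. The integrands in its $\dd t$-term are $O(1+|r|^m)$, so they are uniformly integrable along the sequence. The processes $(\mu^n_t(G^k))_k$ are bounded in $L_2(\Omega_T;\ell_2)$, and hence converge weakly there to $(\mu_t(G^k))_k$. Lebesgue and It\^o integration are bounded linear maps, so they preserve weak convergence. Thus $\Lambda_N(\mu^n,\nu_n)\to\Lambda_N(\mu,\nu)$ weakly in $L_1(\Omega)$. By Definition \ref{def:approx}(iii) the limit is nonnegative. Let $N\to\infty$.
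\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Suppose first that $\psi$ is semiconvex. Proposition \ref{prop:approx} and Lemma \ref{lem:limit} give a measure-valued solution $(\mu,\nu)$. Comparing it with itself in Proposition \ref{prop:L1}(b), we get
\[
\iint|r-\tilde r|\,\dd\mu_{t,x}\,\dd\mu_{t,x}=0\quad\text{a.e.}
\]
So the $r$-marginal of $\mu_{t,x}$ is the Dirac mass at the predictable field $u=\int r\,\dd\mu_{t,x}$. By Lemma \ref{lem:dirac}, $(u,\nu)$ is an entropy solution. Moreover, $(u,\nabla\pr{\fa}(u),\nu)$ satisfies \eqref{eq:bound} with the bound of Proposition \ref{prop:approx}.

Now let $\psi$ be continuous. Choose smooth $\psi_n$ with $\psi-3\cdot4^{-n}<\psi_n<\psi-4^{-n}$ on $\bar Q_T$, so that $\psi_n<\psi_{n+1}<\psi$. Let $(u_n,\nu_n)$ be the entropy solution of $\Pi_{\psi_n}(\xi)$ just constructed, with $M=\max\psi$ for every $n$. Then $(u_n,\nabla\pr{\fa}(u_n),\nu_n)$ is an approximating sequence for $\Pi_\psi(\xi)$. Indeed, the bound \eqref{eq:bound} is uniform, $(\psi-u_n)^+\le3\cdot4^{-n}$, and \eqref{eq:chain} holds exactly. Replacing $\psi_n$ by $\psi$ changes $\Lambda$ by at most a constant times $4^{-n}\nu_n(Q_T)$.

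By Proposition \ref{prop:L1}(a), $u_n\le u_{n+1}$ a.e. Hence $u_n$ converges a.e.\ to some $u$, which is finite by \eqref{eq:bound}. The measure-valued solution $(\mu,\nu)$ given by Lemma \ref{lem:limit} therefore has $r$-marginal $\delta_u$. By Lemma \ref{lem:dirac}, $(u,\nu)$ is an entropy solution of $\Pi_\psi(\xi)$.
\end{proof}

\appendix
\section{Auxiliary lemma}

The first two identities below are the integrations by parts that lead to the entropy inequality in \cite{DG,DL}.

\begin{lem}\label{lem:calc}
Let $\eta\in C^2(\R)$ have bounded second derivative, let $\varrho\in C^\infty(\Td)$, and put $\theta=\varrho\eta'$. For $v\in W^{1,4}(\Td)$, with all coefficients evaluated at $(x,v(x))$,
\begin{align}
\int G^k\,\dd x&=\int\theta\,\nabla\cdot(\sigma^k(x,v))\,\dd x,\label{eq:A1}\\
\int D\,\dd x&=\int\Big[\tfrac12\theta_r\sum_k|\nabla\cdot(\sigma^k(x,v))|^2-(a\nabla v+b)\cdot\nabla(\theta(x,v))\Big]\dd x.\label{eq:A2}
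\end{align}
If $\eta\in C^3(\R)$, then $G^k_r=-L_k\theta$ and $D_r=\frac12L_kL_k\theta$.
\end{lem}

\begin{proof}
Let $\phi$ be smooth, and let $h(x,r)$ and $h_{x_i}(x,r)$ be continuous with at most linear growth. The chain rule gives
\begin{equation}\label{eq:ibp}
\int\phi\,h\,v_{x_i}\,\dd x=-\int\big(\phi_{x_i}\pr{h}+\phi\pr{h_{x_i}}\big)\,\dd x.
\end{equation}
Since $\nabla\cdot(\sigma^k(x,v))=\sigma^k_r\cdot\nabla v+\gamma^k$, the choice $\phi=\varrho$, $h=\sigma^{ik}_r\eta'$ proves \eqref{eq:A1}. The integrand on the right of \eqref{eq:A2} equals
\[
-\eta'(a\nabla v)\cdot\nabla\varrho+\varrho\eta''b\cdot\nabla v-\eta'b\cdot\nabla\varrho+\tfrac12\varrho\eta''|\gamma|^2.
\]
Apply \eqref{eq:ibp} to the first two terms, and use $\pr{\eta''b}=\eta'b-\pr{\eta'b_r}-\eta'(0)b(x,0)$ and its $x$-derivatives. The part involving $b(x,0)$ contributes $\eta'(0)\int\nabla\cdot(\varrho\,b(x,0))\,\dd x=0$. What remains is $\int D\,\dd x$.

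Finally, differentiating the definitions gives $G^k_r=\gamma^k\theta_r-\sigma^k_r\cdot\nabla\theta=-L_k\theta$ and
\begin{align*}
D_r&=a^{ij}\theta_{x_ix_j}+(a^{ij}_{x_j}-b^i_r)\theta_{x_i}-2b^i\theta_{rx_i}-b^i_{x_i}\theta_r+\tfrac12\partial_r(|\gamma|^2\theta_r)\\
&=\partial_{x_j}\big(a^{ij}\theta_{x_i}-b^j\theta_r\big)+\partial_r\big(\tfrac12|\gamma|^2\theta_r-b^i\theta_{x_i}\big)
=\tfrac12\nabla_z\cdot(V_kL_k\theta).
\end{align*}
This equals $\frac12L_kL_k\theta$ because each $V_k$ is divergence-free.
\end{proof}

\end{document}
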